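\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zt}{{\zeta_\tau}}

\begin{document}

\title{The resolvent equation, Kato's inequality and semilinear
parabolic equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klimsiak's theorem on the existence,
uniqueness and stochastic representation of solutions of semilinear
parabolic equations with smooth measure data and operators generated
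by time-dependent semi-Dirichlet forms. The hypotheses are unchanged.
The solution is constructed directly on the state space by a single
approximation, and the a priori bound comes from the resolvent
equation. We use neither stochastic calculus nor an existence theorem
for backward stochastic differential equations. The comparison
principle and the theorem on solutions in the sense of duality follow
from the same bound.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a measure $m$ with full support on a locally compact
separable metric space $E$. Let $L_t$, $t\in\BR$, be the generators of
a family of regular semi-Dirichlet forms on $L^2(E;m)$. The operator
$\frac{\partial}{\partial t}+L_t$ generates a Hunt process $\bX$ on
$\BR\times E$, with life-time $\zeta$ and time coordinate $\tau$. This
paper concerns the problem
\begin{equation}\label{eq:pde}
-\frac{\partial u}{\partial t}-L_tu=f(t,x,u)+\mu,\qquad u(T)=\varphi
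\end{equation}
on $E_{0,T}=(0,T]\times E$, where $\mu$ is a smooth measure with
additive functional $A^\mu$. Put
\[
\zt=\zeta\wedge(T-\tau(0)),\qquad
\xi=\one_{\{\zeta>T-\tau(0)\}}\varphi(\bX_{T-\tau(0)}),\qquad
f_u(z)=f(z,u(z)).
\]
Problem (\ref{eq:pde}) is understood as the nonlinear Feynman-Kac
equation
\begin{equation}\label{eq:fk}
u(z)=E_z\Big(\xi+\int_0^\zt f_u(\bX_t)\,dt+\int_0^\zt dA^\mu_t\Big).
\end{equation}

Klimsiak \cite[Theorem 5.7]{K} proved that (\ref{eq:fk}) has exactly
one solution $u$, and that $u(\bX)$ is the only solution of the
corresponding backward stochastic differential equation (BSDE). (We
follow the numbering of the preprint of \cite{K}.) He assumes that
$\varphi$, $\mu$ and $f(\cdot,0)$ have finite potentials, that
$f(z,\cdot)$ is continuous and one-sided Lipschitz, and that each
$f(\cdot,y)$ is integrable along almost every path. Thus $\mu$ may be
unbounded, the growth of $f$ is unrestricted, and $f(\cdot,y)$ need
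not be locally integrable.

The proof in \cite{K} rests on an existence theorem for BSDEs with
integrable data, due to Klimsiak and Rozkosz \cite[Theorem 2.7]{KR1}
and based on the methods of \cite{BDHPS}. That theorem is reached in
three stages: a contraction argument for Lipschitz generators, an
approximation of the generator, and an approximation of the data. The
estimates use the It\^o-Tanaka formula and the
Burkholder-Davis-Gundy inequality. One BSDE is solved for each
starting point, so one must then choose a common version of the
solutions and prove that it commutes with the shifts. The later proof
of \cite[Theorem 3.1]{KR2}, which allows a second nonlinear term, also
goes through BSDEs and successive approximations. Potential theory has
been applied to semilinear equations without BSDEs, for instance by
Glover and McKenna \cite{GM} and by Bogdan and Hansen \cite{BH}. The
latter obtain positive solutions from Schauder's theorem in balayage
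spaces. These correspond to processes with strong Feller resolvent, a
property which is not available here.

Our proof works with functions on the state space. From the resolvent
equation we derive a pointwise form of Kato's inequality
(Lemma \ref{lm:kato}). We replace the nonlinearity by its Yosida
approximation, leave the data as they are, and solve the resulting
equation by monotone iteration. Kato's inequality bounds the
approximate solutions and their differences, and a convergence lemma
for potentials (Lemma \ref{lm:conv}) lets us pass to the limit. Since
we construct a function from the start, no question about versions or
shifts arises, and the BSDE follows from the Markov property.

The ingredients have a long history. The use of the Yosida
approximation with an $L^1$ bound on the absorption term goes back to
Brezis and Strauss \cite{BS}, and (\ref{eq:abs}) below is a pointwise
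analogue of their bound; a probabilistic analogue is in
\cite[Section 2]{KR1}. It is well known that Kato's inequality
\cite{Kato} is a consequence of the positivity of the semigroup (see
\cite{AB}), and versions for potentials are given in \cite{K2,K3}.
Monotone iteration is classical (see \cite{Sa}). Stopping times like
those in Lemma \ref{lm:conv} are used in \cite{KR2}. What we add is
the observation that these tools, applied pointwise to potentials,
give the whole theorem in one passage to the limit.

The theorem is proved in Sections \ref{sec3} and \ref{sec41}. We also
deduce the comparison principle, the $L^1$ estimate of $f_u$ and the
theorem on solutions in the sense of duality
\cite[Corollary 5.8, Proposition 5.9, Theorem 5.11]{K}. The
quasi-continuity results and energy estimates of \cite{K} are a
separate matter, and we neither use nor reprove them.

\section{Preliminaries}\label{sec2}

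The framework is that of \cite{K}. The forms $B^{(t)}$ which generate
$L_t$ have a common domain and depend measurably on $t$. Their lower
bound $\alpha_0$ and sector constant do not depend on $t$, and their
norms are uniformly equivalent. We write $\EE$ for the time-dependent
form of $-\frac{\partial}{\partial t}-L_t$ and put $m_1=dt\otimes m$.
The terms exceptional, quasi-everywhere (q.e.) and smooth refer to
$\EE$. The Hunt process $(\bX_t,\FF_t,P_z)$ of $\EE$ satisfies
$\tau(t)=\tau(0)+t$ (see \cite[Theorem 6.3.1]{O}). Functions vanish at
the cemetery, $\varphi(t,x)$ means $\varphi(x)$, and $\int_a^b$ means
$\int_{(a,b]}$.

We use three standard facts about the process. For the first two see
\cite[Chapter 6]{O}, \cite[Chapter IV]{St} and the summary in
\cite[Section 2.2]{KR2}. The third is \cite[Theorem II.2.12]{BG}.
\begin{enumerate}
\item[(P1)] The Revuz correspondence $\nu\mapsto A^\nu$ between smooth
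measures and additive functionals is linear and preserves positivity.
The functional of $h\cdot m_1$ is $\int_0^th(\bX_r)\,dr$. For
$\tau(0)<T$, the functional of $\delta_{\{T\}}\otimes\varphi\cdot m$
consists of one jump of size $\xi$ at time $T-\tau(0)$.
\item[(P2)] A nearly Borel set is exceptional if and only if it is not
hit from $m_1$-a.e. starting point. A countable union of exceptional
sets lies in a properly exceptional set, that is, in an exceptional
Borel set $N$ which is not visited by the process started outside $N$.
\item[(P3)] An excessive function is nearly Borel and is right
continuous along almost every path.
\end{enumerate}

The class $\RR(E_{0,T})$ consists of the smooth measures $\nu$ on
$E_{0,T}$ with $E_zA^{|\nu|}_\zt<\infty$ for q.e. $z\in E_{0,T}$. We
identify a function $h$ with $h\cdot m_1$. As in \cite{K}, for a
function the condition $h\in\RR(E_{0,T})$ means that
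$E_z\int_0^\zt|h|(\bX_t)\,dt<\infty$ q.e. We write $h\in qL^1$ if
merely $\int_0^\zt|h|(\bX_t)\,dt<\infty$ $P_z$-a.s. for q.e.
$z\in E_{0,T}$.

Each argument below involves only countably many assertions that hold
q.e. By (P2) we can choose a properly exceptional set $N$ such that
all of them hold at every point of
\[
Q=((0,T)\times E)\setminus N.
\]
For $z\in Q$, $P_z$-a.s., $\bX_t$ lies in $Q$ exactly when $t<\zt$.
Functions on $Q$ are taken to be nearly Borel; by (P2), such a
function agrees q.e. with a Borel function. Let $\RR(Q)$ be the space
of measures and functions $\nu$ with $E_zA^{|\nu|}_\zt<\infty$ for
\emph{every} $z\in Q$. For $\nu\in\RR(Q)$ and any real $\beta$ we put
\[
R_\beta\nu(z)=E_z\int_0^\zt e^{-\beta t}\,dA^\nu_t,\quad z\in Q,
\qquad R=R_0,
\]
and $R_\beta\nu=0$ outside $Q$. Negative $\beta$ are allowed, because
$\zt\le T$ and so
\begin{equation}\label{eq:equiv}
e^{-|\beta|T}R\nu\le R_\beta\nu\le e^{|\beta|T}R\nu
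\quad\mbox{for }\nu\ge0.
\end{equation}
By the strong Markov property, for $z\in Q$ and every stopping time
$\sigma\le\zt$,
\begin{equation}\label{eq:markov}
R_\beta\nu(\bX_\sigma)
=E_z\Big(\int_\sigma^\zt e^{-\beta(t-\sigma)}\,dA^\nu_t
\,\Big|\,\FF_\sigma\Big).
\end{equation}
In particular $R\nu^+$ and $R\nu^-$ are excessive for the process
restricted to $((0,\infty)\times E)\setminus N$. Hence, by (P3) and
(\ref{eq:markov}), $P_z$-a.s.
\begin{equation}\label{eq:mart}
R\nu(\bX_t)+A^\nu_t=E_z(A^\nu_\zt\,|\,\FF_t),\quad t\in[0,\zt],
\end{equation}
where the martingale on the right is taken c\`adl\`ag. It follows that
almost every path of $R\nu(\bX)$ is bounded.

\section{Feynman-Kac functionals}\label{sec3}

In this section we prove three linear lemmas. Throughout,
$\beta\in\BR$, the letters $h,h_n$ denote functions, and relations
between functions hold at every point of $Q$. The first lemma is the
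resolvent equation.

\begin{lemma}\label{lm:res}
Let $\nu\in\RR(Q)$ and $u=R_\beta\nu$. Then $u\in\RR(Q)$ and
\[
u=R_{\beta+\lambda}(\nu+\lambda u)\quad\mbox{for every }\lambda\in\BR.
\]
\end{lemma}
\begin{proof}
We may assume that $\nu\ge0$. By (\ref{eq:markov}) and Fubini's
theorem,
\[
R_{\beta+\lambda}u(z)
=E_z\int_0^\zt e^{-\beta t}\Big(\int_0^te^{-\lambda s}\,ds\Big)
\,dA^\nu_t .
\]
This is finite, and its product with $\lambda$ equals
$R_\beta\nu(z)-R_{\beta+\lambda}\nu(z)$.
\end{proof}

The next lemma is Kato's inequality. We say that $h$ \emph{has the
sign of} $u$ if $h\ge0$ on $\{u\ge0\}$ and $h\le0$ on $\{u\le0\}$.

\begin{lemma}\label{lm:kato}
Let $\nu,h\in\RR(Q)$. If $u=R_\beta(\nu+h)$, then
\begin{equation}\label{eq:kato}
u^+\le R_\beta\big(\nu^++\one_{\{u>0\}}h+\one_{\{u=0\}}h^+\big).
\end{equation}
If $u=R_\beta(\nu-h)$ and $h$ has the sign of $u$, then
\begin{equation}\label{eq:abs}
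|u|+R_\beta|h|\le R_\beta|\nu|.
\end{equation}
\end{lemma}
\begin{proof}
Let $u=R_\beta(\nu+h)$. For $\lambda>0$ put
$v=R_{\beta+\lambda}(\nu^++(h+\lambda u)^+)$. By Lemma \ref{lm:res},
$u=R_{\beta+\lambda}(\nu+h+\lambda u)$, so $u^+\le v$. The same lemma,
applied to $v$ with $-\lambda$ in place of $\lambda$, now gives
\[
u^+\le v=R_\beta\big(\nu^++(h+\lambda u)^+-\lambda v\big)
\le R_\beta\big(\nu^++(h+\lambda u)^+-\lambda u^+\big).
\]
The function $(h+\lambda u)^+-\lambda u^+$ has modulus at most $|h|$,
and it tends to $\one_{\{u>0\}}h+\one_{\{u=0\}}h^+$ as
$\lambda\to\infty$. Dominated convergence yields (\ref{eq:kato}).

In the second case, (\ref{eq:kato}) applied to $u$ and to $-u$ reads
$u^\pm\le R_\beta(\nu^\pm-h^\pm)$. The sum of these two inequalities
is (\ref{eq:abs}).
\end{proof}

The last lemma is a dominated convergence theorem in which the
majorant may have infinite potential.

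\begin{lemma}\label{lm:conv}
Let $\kappa\in\RR(Q)$ be non-negative, and let $\Gamma\ge0$ satisfy
$\int_0^\zt\Gamma(\bX_t)\,dt<\infty$ $P_z$-a.s. for every $z\in Q$. If
\[
h_n\to0,\qquad |h_n|\le\Gamma,\qquad R_\beta|h_n|\le R_\beta\kappa,
\]
then $R_\beta|h_n|\to0$.
\end{lemma}
\begin{proof}
By (\ref{eq:equiv}) we may take $\beta=0$, after multiplying $\kappa$
by a constant. Let
$\sigma_k=\inf\{t:\int_0^t\Gamma(\bX_r)\,dr\ge k\}\wedge\zt$. Using
(\ref{eq:markov}) first for $|h_n|$ and then for $\kappa$ we get
\begin{align*}
R|h_n|(z)&=E_z\int_0^{\sigma_k}|h_n|(\bX_t)\,dt
+E_zR|h_n|(\bX_{\sigma_k})\\
&\le E_z\int_0^{\sigma_k}|h_n|(\bX_t)\,dt
+E_z\big(A^\kappa_\zt-A^\kappa_{\sigma_k}\big).
\end{align*}
Since $\int_0^{\sigma_k}\Gamma(\bX_t)\,dt\le k$, the first term tends
to $0$ as $n\to\infty$. The second does not depend on $n$. It tends to
$0$ as $k\to\infty$, because $A^\kappa_\zt$ is integrable and almost
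surely $\sigma_k=\zt$ for all large $k$.
\end{proof}

\section{Semilinear equations}\label{sec4}

From now on $\varphi:E\to\BR$ and $f:E_{0,T}\times\BR\to\BR$ are Borel
functions, and both $\mu$ and $\delta_{\{T\}}\otimes\varphi\cdot m$
belong to $\RR(E_{0,T})$.

\subsection{Arbitrary semi-Dirichlet forms}\label{sec41}

The definitions and hypotheses are those of \cite[Section 5]{K}.

\begin{definition}
A \emph{solution} of (\ref{eq:pde}) is a measurable function $u$ on
$E_{0,T}$ such that $f_u\in\RR(E_{0,T})$ and (\ref{eq:fk}) holds q.e.
Solutions which agree q.e. are identified.
\end{definition}

\begin{definition}
Let $z\in E_{0,T}$. A \emph{solution of}
BSDE$_z(\varphi,f+d\mu)$ is a pair $(Y,M)$ of processes, stopped at
$\zt$, with the following properties under $P_z$. The process $Y$ is
progressively measurable and of class (D), $M$ is a c\`adl\`ag
martingale with $M_0=0$, and almost surely
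$\int_0^\zt|f(\bX_r,Y_r)|\,dr<\infty$ and
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^\zt f(\bX_r,Y_r)\,dr+\int_t^\zt dA^\mu_r
-(M_\zt-M_t),\quad t\in[0,\zt].
\end{equation}
\end{definition}

\begin{enumerate}
\item[(H1)] For each $z\in E_{0,T}$ the function $f(z,\cdot)$ is
continuous.
\item[(H2)] For some $\alpha\in\BR$ and all $z,y,y'$ we have
$(f(z,y)-f(z,y'))(y-y')\le\alpha|y-y'|^2$.
\item[(H3)] $f(\cdot,0)\in\RR(E_{0,T})$.
\item[(H4)] For each $y\in\BR$ we have $f(\cdot,y)\in qL^1$.
\end{enumerate}

\begin{theorem}\label{th:main}
Under {\rm(H1)--(H4)}, problem {\rm(\ref{eq:pde})} has exactly one
solution $u$. For q.e. $z\in E_{0,T}$ the equation
{\rm BSDE}$_z(\varphi,f+d\mu)$ also has exactly one solution, given
for $t\in[0,\zt]$ by
\begin{equation}\label{eq:YM}
Y_t=u(\bX_t),\qquad
M_t=E_z\Big(\xi+\int_0^\zt f_u(\bX_r)\,dr+A^\mu_\zt\,\Big|\,\FF_t\Big)
-u(\bX_0).
\end{equation}
\end{theorem}
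\begin{proof}
On $\{T\}\times E$ equation (\ref{eq:fk}) says that
$u(T,\cdot)=\varphi$, and the assertion about the BSDE is trivial. It
is therefore enough to work on $Q$. Put
\[
\nu=\delta_{\{T\}}\otimes\varphi\cdot m+\mu+f(\cdot,0),\qquad
g(z,y)=f(z,0)-f(z,y)+\alpha y,\qquad U=R_{-\alpha}.
\]
We choose $N$ so that the three terms of $\nu$ belong to $\RR(Q)$ and
the integrability in (H4) holds for all $z\in Q$ and all integers $y$.
By (H1) and (H2), $g(z,\cdot)$ is continuous and nondecreasing, and
$g(z,0)=0$. Equation (\ref{eq:fk}) reads $u=R(\nu-g_u+\alpha u)$. By
Lemma \ref{lm:res}, this equation together with the condition
$f_u\in\RR(Q)$ is equivalent to
\begin{equation}\label{eq:red}
g_u\in\RR(Q),\qquad u=U(\nu-g_u).
\end{equation}

\emph{Step 1. Uniqueness.} Given two solutions $u,u'$, enlarge $N$ so
that both satisfy (\ref{eq:red}). Then $u-u'=-U(g_u-g_{u'})$, and
$g_u-g_{u'}$ has the sign of $u-u'$. By (\ref{eq:abs}), $u=u'$ on $Q$.

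\emph{Step 2. Approximate solutions.} Let $W=U|\nu|$; by
Lemma \ref{lm:res}, $W\in\RR(Q)$. For $n\ge1$ let $J_n(z,\cdot)$ be
the inverse of the increasing homeomorphism $y\mapsto y+g(z,y)/n$ of
$\BR$. Then $J_n(z,y)$ lies between $0$ and $y$. The function $J_n$ is
Borel, since $J_n(z,y)\le a$ if and only if $y\le a+g(z,a)/n$. On
functions $v$ with $|v|\le W$ define
\[
\Phi(v)=R_{n-\alpha}\big(\nu+nJ_n(\cdot,v)\big).
\]
The map $\Phi$ preserves order, and
$|\Phi(v)|\le R_{n-\alpha}(|\nu|+nW)=W$ by Lemma \ref{lm:res}. So the
iterates $\Phi^k(-W)$ increase to a function $u_n$ with $|u_n|\le W$,
and $\Phi(u_n)=u_n$ by dominated convergence. Put
\[
v_n=J_n(\cdot,u_n),\qquad h_n=g_{v_n}=n(u_n-v_n).
\]
Then $h_n\in\RR(Q)$ and $h_n$ has the sign of $u_n$. Applying
Lemma \ref{lm:res} with $\lambda=-n$, and then (\ref{eq:abs}), we get
\begin{equation}\label{eq:approx}
u_n=U(\nu-h_n),\qquad U|h_n|\le W.
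\end{equation}

Since $|v_n|\le W$, we also have
\begin{equation}\label{eq:major}
|h_n|\le\Gamma:=g(\cdot,W)-g(\cdot,-W).
\end{equation}
By (\ref{eq:equiv}) and (\ref{eq:mart}), almost every path of $W(\bX)$
is bounded by some integer $k$. Along that path
$\Gamma\le f(\cdot,-k)-f(\cdot,k)+2\alpha k$. Thus, by (H4), $\Gamma$
satisfies the assumption of Lemma \ref{lm:conv}. Finally,
$|u_n-v_n|\le\Gamma/n$ and $g(z,\cdot)$ is uniformly continuous on
$[-W(z),W(z)]$, so
\begin{equation}\label{eq:eps}
\varepsilon_n:=|h_n-g_{u_n}|\to0\quad\mbox{pointwise on }Q.
\end{equation}

\emph{Step 3. Passage to the limit.} We have $u_n-u_l=U(h_l-h_n)$, so
(\ref{eq:kato}) gives
\[
(u_n-u_l)^+\le Ud_{n,l},\qquad
d_{n,l}:=\one_{\{u_n\ge u_l\}}(h_l-h_n)^+.
\]
On $\{u_n\ge u_l\}$ we have $g_{u_l}\le g_{u_n}$, and therefore
$d_{n,l}\le\varepsilon_n+\varepsilon_l$. Moreover
$d_{n,l}\le|h_n|+|h_l|$, so $d_{n,l}\le2\Gamma$ and
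$Ud_{n,l}\le2U|\nu|$. Lemma \ref{lm:conv}, applied along any sequence
of pairs $(n,l)$ with $n,l\to\infty$, shows that $Ud_{n,l}\to0$. As
$n$ and $l$ can be exchanged, $\{u_n(z)\}$ is a Cauchy sequence for
every $z\in Q$. Denote its limit by $u(z)$.

By (\ref{eq:eps}) and continuity, $h_n\to g_u$. Hence
$|g_u|\le\Gamma$ by (\ref{eq:major}), and $U|g_u|\le W$ by Fatou's
lemma. Lemma \ref{lm:conv} now applies to $h_n-g_u$ and gives
$Uh_n\to Ug_u$. Letting $n\to\infty$ in (\ref{eq:approx}) we obtain
(\ref{eq:red}). Thus $u$, extended by $\varphi$ on $\{T\}\times E$, is
a solution.

\emph{Step 4. The backward equation.} Let $z\in Q$ and define $(Y,M)$
by (\ref{eq:YM}). We claim that
\[
Y_t=u(z)+M_t-\int_0^tf_u(\bX_r)\,dr-A^\mu_t,\quad t\in[0,\zt].
\]
For $t<\zt$ this is (\ref{eq:mart}) for the measure
$\delta_{\{T\}}\otimes\varphi\cdot m+\mu+f_u$, whose potential on $Q$
is $u$. For $t=\zt$ it holds because $u(\bX_\zt)=\xi$. The identity
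implies (\ref{eq:bsde}). It also shows that $Y$ is the sum of a
uniformly integrable martingale and a process of integrable variation,
so $Y$ is of class (D).

Let $(Y',M')$ be another solution. By (\ref{eq:bsde}), $D=Y-Y'$ is
right continuous and vanishes from time $\zt$ on. Fix $t\in[0,T]$ and
let $\sigma=\inf\{s\ge t:D_s\le0\}$. Then $\sigma\le T$,
$D_\sigma\le0$ and $D>0$ on $[t,\sigma)$. By (\ref{eq:bsde}) and (H2),
\[
D_t\le|\alpha|\int_t^TD_r^+\,dr-(M-M')_\sigma+(M-M')_t .
\]
Integrating over the event $\{D_t>0\}\in\FF_t$ we get
$E_zD_t^+\le|\alpha|\int_t^TE_zD_r^+\,dr$. The function
$r\mapsto E_zD^+_r$ is bounded because $D$ is of class (D), so it
vanishes by Gronwall's lemma. By symmetry and right continuity $Y=Y'$,
and then $M=M'$ by (\ref{eq:bsde}).
\end{proof}

\begin{corollary}\label{cor:comp}
For $i=1,2$ let $u_i$ be a solution of {\rm(\ref{eq:pde})} with data
$\varphi_i,f_i,\mu_i$, where $\varphi_1\le\varphi_2$ $m$-a.e. and
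$\mu_1\le\mu_2$. Suppose that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $f_1$ satisfies {\rm(H2)} and
$f_1(\cdot,u_2)\le f_2(\cdot,u_2)$ $m_1$-a.e.,
\item[\rm(b)] $f_2$ satisfies {\rm(H2)} and
$f_1(\cdot,u_1)\le f_2(\cdot,u_1)$ $m_1$-a.e.
\end{enumerate}
Then $u_1\le u_2$ q.e. on $E_{0,T}$.
\end{corollary}
\begin{proof}
Put $w=u_1-u_2$ and $h=f_1(\cdot,u_1)-f_2(\cdot,u_2)-\alpha w$. By
Lemma \ref{lm:res}, $w=R_{-\alpha}(\rho+h)$ on $Q$, where
$\rho=\delta_{\{T\}}\otimes(\varphi_1-\varphi_2)\cdot
m+\mu_1-\mu_2\le0$. In both cases $h\le0$ $m_1$-a.e. on $\{w\ge0\}$.
By (\ref{eq:kato}) and (P1),
$w^+\le R_{-\alpha}(\one_{\{w\ge0\}}h^+)=0$ q.e. on $Q$. The remaining
set $\{T\}\times\{\varphi_1>\varphi_2\}$ is exceptional by (P1) and
(P2).
\end{proof}

\subsection{Forms with the dual Markov property}\label{sec42}

Below $L^p=L^p(E_{0,T};m_1)$, and $\|\cdot\|$ denotes the total
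variation of a measure or the $L^1$ norm of a function. The operators
$R_\beta$ induce on $L^2$ the strongly continuous resolvent of
$\frac{\partial}{\partial t}+L_t$ with zero terminal value. Let
$\hat G_\beta$ be the adjoint resolvent, with $\hat G_\beta\eta$
always taken quasi-continuous, and let $\hat G=\hat G_0$. We need the
Revuz correspondence in its integrated form:
\begin{equation}\label{eq:revuz}
\int\eta\,R_\beta\rho\,dm_1=\int_{E_{0,T}}\hat G_\beta\eta\,d\rho
\end{equation}
for all non-negative smooth $\rho$ and non-negative $\eta\in L^2$. For
$\rho$ of finite energy and $\beta>\alpha_0$ this says that $A^\rho$
and $\rho$ have the same $\beta$-potential, which is how $A^\rho$ is
constructed (see \cite[Section 6.4]{O}). It extends to smooth $\rho$
by monotone convergence, and to all $\beta$ on multiplying $\rho$ by
$e^{ct}$ and $\eta$ by $e^{-ct}$.

The dual Markov property of $\EE_\gamma=\EE+\gamma(\cdot,\cdot)_{L^2}$
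will be used in its resolvent form (cf. \cite[Theorem 1.1.5]{O}): if
$\beta>\gamma$ and $\eta\in L^2$ satisfies $0\le\eta\le1$, then
$(\beta-\gamma)\hat G_\beta\eta\le1$. Letting $\eta\uparrow1$ in
(\ref{eq:revuz}) then gives
\begin{equation}\label{eq:L1}
(\beta-\gamma)\|R_\beta\rho\|\le\|\rho\|,\qquad
\beta>\gamma,\quad\rho\ge0.
\end{equation}
An excessive function which is finite a.e. is finite q.e. So in this
case all bounded smooth measures on $E_{0,T}$ belong to
$\RR(E_{0,T})$.

\begin{definition}
Let $\varphi\in L^1(E;m)$ and let $\mu$ be a bounded smooth measure. A
measurable function $u$ solves (\ref{eq:pde}) \emph{in the sense of
duality} if $f_u\in L^1$ and, whenever $\eta\in L^2$ is non-negative
and $\hat G\eta$ is bounded, we have $u\eta\in L^1$ and
\begin{equation}\label{eq:dual}
\int u\eta\,dm_1=\int_E\varphi\,\hat G\eta(T,\cdot)\,dm
+\int f_u\,\hat G\eta\,dm_1+\int_{E_{0,T}}\hat G\eta\,d\mu.
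\end{equation}
\end{definition}

\begin{theorem}\label{th:dual}
Let {\rm(H1)--(H4)} hold and let $\EE_\gamma$ have the dual Markov
property for some $\gamma\ge0$. Suppose that $\varphi\in L^1(E;m)$,
$f(\cdot,0)\in L^1$ and $\mu$ is bounded. Then the function $u$ of
Theorem {\rm\ref{th:main}} satisfies
\begin{equation}\label{eq:est}
\|u\|+\|f_u\|\le C(\alpha,\gamma,T)
\big(\|\varphi\|+\|\mu\|+\|f(\cdot,0)\|\big).
\end{equation}
Up to $m_1$-null sets, it is the only solution of {\rm(\ref{eq:pde})}
in the sense of duality.
\end{theorem}
\begin{proof}
We may assume that $\alpha\ge0$, and we keep the notation $\nu,g$.
Since
$|u|\le R_{-\alpha}|\nu|\le e^{(\alpha+\gamma+1)T}R_{\gamma+1}|\nu|$,
(\ref{eq:L1}) gives $\|u\|\le e^{(\alpha+\gamma+1)T}\|\nu\|$. Let
$\beta>\gamma$. By Lemma \ref{lm:res},
$u=R_\beta(\nu+(\alpha+\beta)u-g_u)$, so by (\ref{eq:abs}),
\[
|u|+R_\beta|g_u|\le R_\beta\big(|\nu|+(\alpha+\beta)|u|\big).
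\]
We integrate this inequality, multiply by $\beta-\gamma$ and use
(\ref{eq:L1}). The result is
\[
(\beta-\gamma)\big\|R_\beta|g_u|\big\|\le\|\nu\|+(\alpha+\gamma)\|u\|.
\]
If $h\in L^2$ and $0\le h\le|g_u|$, then
$(\beta-\gamma)R_\beta h\to h$ in $L^2$ as $\beta\to\infty$. By
Fatou's lemma along a subsequence,
$\|h\|\le\|\nu\|+(\alpha+\gamma)\|u\|$. Letting $h\uparrow|g_u|$ we
get the same bound for $\|g_u\|$. Since
$f_u=f(\cdot,0)+\alpha u-g_u$, this proves (\ref{eq:est}).

Now let $v$ be any measurable function with $f_v\in L^1$, and put
$\rho=\delta_{\{T\}}\otimes\varphi\cdot m+\mu+f_v$. By
(\ref{eq:revuz}), for $\eta$ as in the definition we have
$\eta R|\rho|\in L^1$, and the right-hand side of (\ref{eq:dual}),
written for $v$, equals $\int\eta\,R\rho\,dm_1$. Every bounded
non-negative $\eta\in L^2$ is admissible, because
$\hat G\eta\le e^{(\gamma+1)T}\hat G_{\gamma+1}\eta$. Thus $v$ is a
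solution in the sense of duality if and only if $v=R\rho$ $m_1$-a.e.
This holds for $v=u$. Conversely, suppose that it holds for $v$, and
let $\tilde v$ be $R\rho$ extended by $\varphi$ on $\{T\}\times E$.
Then $f_{\tilde v}=f_v$ $m_1$-a.e., so $\tilde v$ satisfies
(\ref{eq:fk}) q.e. By Theorem \ref{th:main}, $v=\tilde v=u$
$m_1$-a.e.
\end{proof}

\begin{remark}
The assumption $f(\cdot,0)\in L^1$ is tacit in
\cite[Theorem 5.11]{K}, where it enters through the estimate of
\cite[Proposition 5.9]{K}. It cannot be omitted: if $f$ does not
depend on $y$, it is the condition $f_u\in L^1$ of the definition.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} W. Arendt, Ph. B\'enilan, In\'egalit\'es de Kato et
semi-groupes sous-markoviens, Rev. Mat. Univ. Complut. Madrid 5 (1992)
279--308.

\bibitem{BG} R.M. Blumenthal, R.K. Getoor, Markov Processes and
Potential Theory, Academic Press, New York, 1968.

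\bibitem{BH} K. Bogdan, W. Hansen, Positive harmonically bounded
solutions for semi-linear equations, arXiv:2212.13999.

\bibitem{BS} H. Brezis, W.A. Strauss, Semi-linear second-order
elliptic equations in $L^1$, J. Math. Soc. Japan 25 (1973) 565--590.

\bibitem{BDHPS} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux, L. Stoica,
$L^p$ solutions of backward stochastic differential equations,
Stochastic Process. Appl. 108 (2003) 109--129.

\bibitem{GM} J. Glover, P.J. McKenna, Solving semilinear partial
differential equations with probabilistic potential theory, Trans.
Amer. Math. Soc. 290 (1985) 665--681.

\bibitem{Kato} T. Kato, Schr\"odinger operators with singular
potentials, Israel J. Math. 13 (1972) 135--148.

\bibitem{K} T. Klimsiak, Semi-Dirichlet forms, Feynman-Kac functionals
and the Cauchy problem for semilinear parabolic equations, J. Funct.
Anal. 268 (2015) 1205--1240; arXiv:1401.3643.

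\bibitem{K2} T. Klimsiak, Reduced measures for semilinear elliptic
equations involving Dirichlet operators, arXiv:1612.07280.

\bibitem{K3} T. Klimsiak, Positive solutions for sublinear equations
with compact positivity-improving resolvent, arXiv:2605.10570.

\bibitem{KR1} T. Klimsiak, A. Rozkosz, Dirichlet forms and semilinear
elliptic equations with measure data, J. Funct. Anal. 265 (2013)
890--925; arXiv:1207.2263.

\bibitem{KR2} T. Klimsiak, A. Rozkosz, Large time behaviour of
solutions to parabolic equations with Dirichlet operators and
nonlinear dependence on measure data, arXiv:1604.04512.

\bibitem{O} Y. Oshima, Semi-Dirichlet Forms and Markov Processes, De
Gruyter, Berlin, 2013.

\bibitem{Sa} D.H. Sattinger, Monotone methods in nonlinear elliptic
and parabolic boundary value problems, Indiana Univ. Math. J. 21
(1972) 979--1000.

\bibitem{St} W. Stannat, The theory of generalized Dirichlet forms and
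its applications in analysis and stochastics, Mem. Amer. Math. Soc.
142 (1999), no. 678.

\end{thebibliography}

\end{document}
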